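\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title{Cyclic $E_n$ Structures and the Higher Deligne Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mfld}{\mathrm{Mfld}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Trip}{\mathrm{Trip}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Tw}{\mathrm{Tw}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
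\newtheorem*{thmd}{Theorem D}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We define a cyclic $E_n$ algebra to be a framed $E_n$ algebra with a rotation invariant nondegenerate trace on its factorization homology over $S^n$. We prove that the Hochschild cochains of such an algebra carry an action of the framed little $(n+1)$-disks operad. The case $n=1$ is the cyclic Deligne conjecture, proved for cyclic $A_\infty$ algebras by Ward and for Calabi--Yau categories by Brav and Rozenblyum. Our result holds for arbitrary coefficients and structure groups. It follows from an adjunction which assigns a universal framed $E_{n+1}$ algebra to every invariant trace, including the degenerate ones. We then extend the cyclic Deligne conjecture to Frobenius and twisted Calabi--Yau algebras with diagonalizable Nakayama automorphism. Finally we construct a framed $E_{n+1}$ structure on the shifted chains of $\Map(S^n,X)$ for every closed oriented manifold $X$.
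\end{abstract}

\maketitle

\section*{Introduction}

Deligne's conjecture, that the little disks operad acts on the Hochschild cochains of an associative algebra, has been generalized in two directions. In the first, one adds an invariant inner product and obtains an action of the \emph{framed} little disks. This was proved for symmetric Frobenius algebras by Kaufmann \cite{Ka} and Tradler--Zeinalian \cite{TZ}. Ward \cite{Wa} proved it for cyclic $A_\infty$ algebras and categories over a field of characteristic $\neq 2$, and in characteristic $0$ it also follows from Costello's work \cite{Co}. The most general version known to us is that of Brav and Rozenblyum \cite{BR}, which treats smooth, proper and relative Calabi--Yau structures with arbitrary coefficients. For operations of higher genus see \cite{Co}, \cite{BSZ}. All of these results produce operations parameterized by surfaces.

In the second direction, one replaces the associative algebra by an $E_n$ algebra $A$. Its Hochschild cochains, or center, $Z(A)$ is then an $E_{n+1}$ algebra, see \cite{HA}, \cite{Fr}, \cite{GTZ}.

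Here we prove a common generalization. If $A$ is a framed $E_n$ algebra, then $SO(n)$ acts on $Z(A)$ by functoriality. The difficulty lies in the rotations of $\R^{n+1}$ which mix the $n$ multiplications of $A$ with the composition of cochains. We show that an $SO(n+1)$-invariant trace on the factorization homology $\int_{S^n}A$ supplies them.

\subsection*{Summary of Results}

We work in a presentably symmetric monoidal $\infty$-category $\V$, for instance chain complexes over a commutative ring, or spectra. Operad actions are meant in the homotopy coherent sense, as in \cite{BR}. The main result is Theorem \ref{main}, which includes the following statement.

\begin{thma}
Let $n\geq 1$. Let $A$ be a framed $E_n$ algebra in $\V$ with an $SO(n+1)$-invariant nondegenerate trace $\int_{S^n}A\to L$, or cotrace $L\to\int_{S^n}A$. Then the $E_{n+1}$ structure on $Z(A)$ extends to an action of the framed little $(n+1)$-disks operad. The underlying $SO(n+1)$-object is $\Hom(\int_{S^n}A,L)$, respectively $\Hom(L,\int_{S^n}A)$. The analogous statement holds for every group $G\to O(n+1)$.
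\end{thma}

A cyclic $A_\infty$ algebra satisfies the hypothesis with $n=1$ (Example \ref{ainf}). So this case contains the cyclic $A_\infty$ Deligne conjecture of \cite{Wa}, although not the explicit formulas given there.

For the proof we adopt a strategy of \cite{BR}, who in turn credit Calaque and the work of Horel \cite{Hor}: an algebra on $\R^{n+1}$ should be rebuilt from an algebra on the complement of the origin and a pointed module at the origin. We call such data a \emph{triple} $(R,M,m)$. Here $R=\{R_x\}_{x\in S^n}$ is a family of $E_{n+1}$ algebras, $M$ is a module over $\int_{S^n}R$, and $m$ is an element of $M$. We prove the following (Theorem \ref{adj}).

\begin{thmb}
The functor $\Phi$ from $E_{n+1}$ algebras to triples has an $O(n+1)$-equivariant right adjoint, given on underlying objects by
\[
(R,M,m)\longmapsto M\times_{M^{S^n}}\lim_{x\in S^n}R_x .
\]
Moreover $\Phi$ is fully faithful. Its image consists of the triples for which acting on $m$ gives equivalences $R_x\to M$.
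\end{thmb}

For $n=1$ the last two sentences correspond to the description of framed $E_2$ algebras in \cite{BR}. In general they are closely related to the description of factorization algebras on a cone in \cite{BR} and \cite{KSW}. Our proof is independent of these results, and the new ingredient is the right adjoint. It produces a framed $E_{n+1}$ algebra from an invariant trace with no nondegeneracy assumption, which goes beyond \cite{BR} already for $n=1$.

We also allow the structure group to act on $\V$. This lets us relax the symmetry of the inner product (Theorem \ref{twisted}).

\begin{thmc}
Let $A$ be a Frobenius algebra or a twisted Calabi--Yau algebra over a field, with Nakayama automorphism $\nu$. If $\nu$ is diagonalizable, then the $E_2$ structure on $CH^*(A,A)$ extends to a framed $E_2$ structure. If $\nu^r$ is diagonalizable, the same holds with $SO(2)$ replaced by its connected $r$-fold cover.
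\end{thmc}

For $r=1$ the existence of a BV structure on \emph{cohomology} is due to Kowalzig--Kr\"ahmer \cite{KK}, Lambre--Zhou--Zimmermann \cite{LZZ} and Volkov \cite{Vo}. These algebras need not be Calabi--Yau, so the chain level theorems above do not apply to them.

Our last result concerns the brane topology of Sullivan and Voronov \cite{CV} (Theorem \ref{brane}).

\begin{thmd}
Let $X$ be a closed oriented $d$-manifold, $k$ a commutative ring and $n\geq1$. Then $C_{*+d}(\Map(S^n,X);k)$ is an $O(n+1)$-framed $E_{n+1}$ algebra. The group acts by reparameterization, and the product on homology is the sphere product.
\end{thmd}

Ginot, Tradler and Zeinalian \cite[\S1]{GTZ} asked for such a structure. They constructed an unframed one when $X$ is $n$-connected and has projective homology. For $n=1$ the $SO(2)$-framed structure is in \cite{BR}.

\subsection*{Future Directions}

Our constructions use universal properties. It would be interesting to realize them by cell models, as \cite{Wa} does for $n=1$. One may also ask for operations indexed by other $(n+1)$-dimensional bordisms, in analogy with \cite{Co}, \cite{BSZ}. We do not address these questions here.

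\subsection*{Outline}

Section \ref{s:cyc} collects the results we quote and defines cyclic $E_n$ algebras. Section \ref{s:trip} introduces triples, and Section \ref{s:act} associates a triple to a trace. Section \ref{s:top} deduces Theorem B from a decomposition of configuration spaces. The main theorem is assembled in Section \ref{s:main}. Sections \ref{s:tw} and \ref{s:br} prove Theorems C and D.

\section{Cyclic $E_n$ Algebras}\label{s:cyc}

This section fixes our conventions and introduces the algebras to be studied. All categories, limits and tensor products are $\infty$-categorical. We write $\Spc$ for spaces, $\Hom$ for $\V$-valued morphism objects, and $\Alg(-)$ for associative algebras. Fix $n\geq1$ and a Euclidean vector space $W$ of dimension $n+1$, with unit sphere $S$.

\subsection{Framings}

Let $\Mfld_d$ be the category of interiors of compact smooth $d$-manifolds and spaces of embeddings. It is symmetric monoidal under disjoint union. Following \cite{AF}, for a space $Y\to BO(d)$ put
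\begin{equation}\label{framed}
\Mfld_d^Y=\Mfld_d\times_{\Spc_{/BO(d)}}\Spc_{/Y},
\end{equation}
where the slice categories are monoidal under coproduct. Let $\Disk_d^Y$ be the full subcategory of finite disjoint unions of disks. A $\Disk_d^Y$ algebra is a symmetric monoidal functor $\Disk_d^Y\to\V$. The category of these is the limit over $y\in Y$ of the categories of $E_d$ algebras modeled on the corresponding vector spaces \cite[\S\S2.3.4, 5.4.2]{HA}.

We need two cases.
\begin{itemize}
\item Let $d=n+1$ and let $Y$ be the point $W$ of $BO(n+1)$. We write $\M$ for the category of manifolds and $\Alg_W$ for the category of algebras. These are $E_{n+1}$ algebras.
\item Let $d=n$ and $Y=S$, mapping to $BO(n)$ by $x\mapsto x^\perp$. We write $\N$ for the manifolds and $\Alg_S\simeq\lim_{x\in S}\Alg_{x^\perp}$ for the algebras. So $A\in \Alg_S$ is a family of $E_n$ algebras $A_x$.
\end{itemize}
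The isometries
\[
\iota_x\colon x^\perp\oplus\R\to W,\qquad (v,t)\mapsto v-tx,
\]
identify $S$ with the fiber of $BO(n)\to BO(n+1)$ over $W$. Hence $\N\simeq\Mfld_n\times_{\Mfld_{n+1}}\M$, where the pullback is along $N\mapsto N\times\R$. The sphere $S$ is an object of $\N$ by means of its identity map. Equivalently, $S\times \R$ is framed by the diffeomorphism
\begin{equation}\label{polar}
S\times\R\to W\setminus0,\qquad (x,t)\mapsto e^{-t}x .
\end{equation}

\subsection{Background}

We use the following four results.

\medskip\noindent\textbf{(F1) Excision} \cite[\S3]{AF}, \cite[\S2]{AFT}. Factorization homology $N\mapsto\int_NA$ is the left Kan extension of $A$ from disks to manifolds, and it is computed by a sifted colimit. It identifies $\Disk_d^Y$ algebras with the symmetric monoidal functors $H\colon\Mfld_d^Y\to\V$ such that
\[
H(N')\otimes_{H(N_0\times\R)}H(N'')\xrightarrow{\ \sim\ }H(N)
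\]
for every collar gluing $N=N'\cup_{N_0\times\R}N''$. The functor $\int_N$ is symmetric monoidal and preserves sifted colimits.

\medskip\noindent\textbf{(F2) Additivity} \cite[Theorem 5.1.2.2]{HA}. The product of disks and the isometry $\iota_x$ induce an equivalence $\Alg_W\simeq\Alg(\Alg_{x^\perp})$.

\medskip\noindent\textbf{(F3) Free algebras} \cite[\S5]{AF}. For $P\in\M$, evaluation at the origins is an equivalence from $\Map_\M(W^{\sqcup j},P)$ to the ordered configuration space $\Conf_j(P)$. Let $FK\in\Alg_W$ be the free algebra on $K\in\V$. The maps $K^{\otimes j}\to\int_{W^{\sqcup j}}FK$ induce an equivalence
\[
\coprod_{j\geq0}\Conf_j(P)\otimes_{\Sigma_j}K^{\otimes j}\xrightarrow{\ \sim\ }\int_PFK .
\]
By its construction this map is natural in $P$ and compatible with disjoint unions.

\medskip\noindent\textbf{(F4) Centers} \cite[5.3.1.15, 5.3.1.30]{HA}, \cite[Proposition 3.16]{Fr}. For an $E_n$ algebra $A$, there is a final object $Z(A)$ among the associative algebras in $E_n$ algebras acting on $A$ from the left. Put $U=\int_{S^{n-1}\times\R}A$. The action $Z(A)\otimes A\to A$ is a map of algebras under $A$, so it is $U$-linear, and it induces an equivalence $Z(A)\simeq\Hom_U(A,A)$.

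\medskip
The $E_{n+1}$ structure which $Z(A)$ receives from (F2) is the one in the higher Deligne conjecture. For $n=1$ and chain complexes, $Z(A)=CH^*(A,A)$.

\subsection{Equivariance}

We call a construction \emph{natural} if it is a functor of the pair $(W,\V)$ in the $\infty$-groupoid
\[
\mathfrak B=BO(n+1)\times\mathrm{CAlg}(\mathrm{Pr}^L)^{\simeq}.
\]
The categories $\M$, $\N$, $\Alg_W$ and $\Alg_S$ are natural by their definitions. So are the objects $W\in\M$ and $S\in\N$, and hence the forgetful functor $\Alg_W\to\V$ and the functor $\int_S\colon \Alg_S\to\V$. Since $\mathfrak B$ is a groupoid, an adjoint of a natural functor is natural, and so is any object defined from natural data by a universal property.

A \emph{structure group} is a topological group $G$ with a map $BG\to\mathfrak B$ based at $(W,\V)$. Thus $G$ acts on $W$ and on $\V$. It then acts on every natural category, and natural functors induce functors on homotopy fixed points. Except in Section \ref{s:tw}, the reader may take the action on $\V$ to be trivial.

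A \emph{$G$-framed $E_{n+1}$ algebra} is an object of $\Alg_W^{hG}$. When $G$ acts trivially on $\V$, this is a $\Disk_{n+1}^{BG}$ algebra, that is, an algebra over the semidirect product of the little $(n+1)$-disks operad with $G$ \cite{SW}. The word \emph{framed} alone refers to $G=SO(n+1)$.

\subsection{Traces}

Let $A\in\Alg_S$ and $x\in S$. Cutting $S$ into the hemispheres centered at $-x$ and $x$ gives
\begin{equation}\label{hemi}
\int_SA\simeq A_{-x}\otimes_{U_x}A_x,\qquad U_x=\int_{S^{n-1}\times\R}A_x .
\end{equation}

\begin{definition}\label{cycdef}
Let $L\in\V$. A \emph{trace} is a map $\tau\colon\int_SA\to L$. It is \emph{nondegenerate} if, for each $x$, the adjoint $U_x$-linear map
\[
\tau^\flat\colon A_x\to\Hom(A_{-x},L)
\]
is an equivalence. A \emph{cotrace} is a map $\tau\colon L\to\int_SA$. It is \emph{nondegenerate} if, for each $x$ and each left $U_x$-module $Q$, the map
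\[
\Hom_{U_x}(A_x,Q)\to\Hom(L,A_{-x}\otimes_{U_x}Q),\qquad f\mapsto(1\otimes f)\tau,
\]
is an equivalence.

A \emph{$G$-invariant} trace or cotrace is a homotopy fixed point of $G$ in the groupoid of all such $(A,L,\tau)$. If it is nondegenerate, we call it a \emph{$G$-cyclic $E_n$ algebra}.
\end{definition}

The homotopy quotient of $S$ by $SO(n+1)$ is $BSO(n)$. So for $G=SO(n+1)$, acting trivially on $\V$, a fixed point $A$ is a framed $E_n$ algebra and $G$ acts on $\int_SA$ by rotating the sphere. This is the setting of Theorem A. For $n=1$ and $L$ a shift of the unit, nondegenerate traces and cotraces correspond to proper and smooth Calabi--Yau structures.

\begin{example}\label{ainf}
Let $A$ be a cyclic $A_\infty$ algebra as in \cite{Wa}, over any field $k$. Thus $A$ is strictly unital and of finite type, with a nondegenerate symmetric form for which $\langle a_0,\mu_j(a_1,\dots,a_j)\rangle$ is cyclically invariant up to sign. The object $\int_{S^1}A$ with its circle action is represented by the normalized Hochschild chains with the operators $b$ and $B$ \cite[\S5.5.3]{HA}, \cite{Hoy}.

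Put $\tau(a_0)=\langle1,a_0\rangle$, and let $\tau$ vanish on $a_0[a_1|\cdots|a_j]$ for $j>0$. Then $\tau B=0$, because $B$ increases length. Cyclicity and strict unitality give $\langle1,\mu_j(\cdots)\rangle=0$ for $j\neq2$, and symmetry shows that $\tau$ kills graded commutators. Hence $\tau b=0$. So $\tau$ is an invariant trace with values in a shift of $k$. It is nondegenerate, since $\tau^\flat$ is the adjoint of the form.
\end{example}

\begin{example}\label{comm}
Let $A$ be an $E_\infty$ algebra with a map $t\colon A\to L$ such that the pairing $t(ab)$ induces $A\simeq\Hom(A,L)$. The functor $N\mapsto A^{\otimes\pi_0N}$ extends the underlying disk algebra of $A$. This gives a natural map $\int_SA\to A^{\otimes\pi_0S}=A$. Its composite with $t$ is an invariant trace whose pairing is $t(ab)$. Thus $A$ is an $O(n+1)$-cyclic $E_n$ algebra for every $n\geq 1$.
\end{example}

\section{The Category of Triples}\label{s:trip}

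We now describe the data which an $E_{n+1}$ algebra determines on $W\setminus 0$ and at the origin. If $R\in\Alg(\Alg_S)$, then $\int_SR$ is an associative algebra in $\V$ by (F1). The single disks in $S$ span a subcategory of $\N_{/S}$ equivalent to the space $S$. This gives maps $R_x\to\int_SR$ which depend coherently on $x\in S$.

\begin{definition}
A \emph{triple} $T=(R,M,m)$ consists of an algebra $R\in\Alg(\Alg_S)$, a left $\int_SR$-module $M$, and a map $m\colon\mathbf1\to M$. Triples form the category
\[
\Trip=\Alg(\Alg_S)\times_{\Alg(\V)}\mathrm{LMod}(\V)\times_\V\V_{\mathbf1/}.
\]
Let $\epsilon_x\colon R_x\to\int_SR\to M$ be given by acting on $m$. We call $T$ \emph{nondegenerate} if every $\epsilon_x$ is an equivalence. Finally, put
\[
\Psi_0(T)=M\times_{M^S}\lim_{x\in S}R_x\ \in\V,
\]
where $M^S=\lim_{x\in S}M$ and the two maps are the diagonal and $\lim_x\epsilon_x$.
\end{definition}

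The category $\Trip$ and the functor $\Psi_0$ are natural. If $T$ is nondegenerate, then the projection $\Psi_0(T)\to M$ is an equivalence, and hence so are the projections $\Psi_0(T)\to R_x$.

\subsection{The Functor $\Phi$}

Call an embedding between copies of $W\setminus0$ and $W$ \emph{radial} if it has the form $rx\mapsto h(r)x$ for $x\in S$, with $h'>0$. When the source is $W$, we also require $h$ to be linear near $0$. Tuples of radial embeddings with disjoint images form an operad with the two colors $W\setminus0$ and $W$. Once the order of the images is fixed, the space of such tuples is convex. This operad therefore governs an associative algebra with a pointed left module, the outer shells acting on the left.

Thus $W$ is a pointed left module over the algebra $W\setminus0$ in $\Mfld_{n+1}$. This structure is natural, because radial embeddings commute with isometries. Under \eqref{polar}, the algebra $W\setminus0$ is the value at $S$ of the symmetric monoidal functor
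\[
\Mfld_n\to\Alg(\Mfld_{n+1}),\qquad N\mapsto N\times\R .
\]

Next we add framings. An algebra over a unital operad in a cocartesian monoidal category is the same as a functor on the category of unary operations \cite[Proposition 2.4.3.9]{HA}. By \eqref{framed}, lifting such an algebra from $\Mfld_{n+1}$ to $\M$ therefore amounts to lifting its underlying diagram. For the associative operad, this turns $N\mapsto N\times\R$ into a natural symmetric monoidal functor $\N\to\Alg(\M)$. For the radial operad, the underlying diagram is the inclusion $W\setminus0\subset W$, which we lift by the constant framing. So $W$ is naturally a pointed left module over $S\times\R$ in $\M$.

Let $B\in\Alg_W$. The product of a collar gluing with $\R$ is again a collar gluing, so $N\mapsto\int_{N\times\R}B$ satisfies excision. By (F1) it is the factorization homology of an algebra $R^B\in\Alg(\Alg_S)$. Moreover $B=\int_WB$ is a pointed left module over $\int_SR^B=\int_{W\setminus0}B$. We have defined a natural functor
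\[
\Phi\colon\Alg_W\to\Trip,\qquad\Phi(B)=(R^B,B,1).
\]

\begin{lemma}\label{phi}
The functor $B\mapsto R^B_x$ is the equivalence (F2). Each $\Phi(B)$ is nondegenerate, so that $\Psi_0\Phi(B)\simeq B$ in $\V$. The functor $\Phi$ preserves sifted colimits.
\end{lemma}

\begin{proof}
The first statement is the definition of $R^B$ on disks. The map $\epsilon_x$ is induced by a morphism $x^\perp\times\R\to W$ between single disks in $\M$, and any such morphism is invertible.

In each category in the fiber product defining $\Trip$, sifted colimits are computed on underlying objects \cite[Proposition 3.2.3.1]{HA}. The functors in that fiber product preserve them, by (F1). Hence sifted colimits of triples are computed on $M$ and the $R_x$. For $\Phi(B)$, each of these is the underlying object of $B$.
\end{proof}

\section{The Action of the Center}\label{s:act}

Our next task is to associate a triple to a trace or cotrace. Let $A\in\Alg_S$. The category of associative algebras in $\Alg_S$ acting on $A$ is the limit, over the space $S$, of the corresponding categories for the $A_x$. By (F4) it has a final object $Z(A)$, with $Z(A)_x=Z(A_x)$. Since $\int_S$ is symmetric monoidal, $\int_SZ(A)$ acts on $\int_SA$ from the left.

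\begin{lemma}\label{local}
Under \eqref{hemi}, the action of $Z(A_x)\simeq\Hom_{U_x}(A_x,A_x)$ on $\int_SA$ through $Z(A_x)\to\int_SZ(A)$ is given by $f\mapsto1\otimes f$.
\end{lemma}

\begin{proof}
Write $Z=Z(A)$ and $U'_x=\int_{S^{n-1}\times\R}Z_x$. The equivalence \eqref{hemi} is functorial and symmetric monoidal in $A$. So the map $Z_x\otimes\int_SA\to\int_SZ\otimes\int_SA\to\int_SA$ is the composite
\[
A_{-x}\otimes_{U_x}(Z_x\otimes A_x)\to(Z_{-x}\otimes A_{-x})\otimes_{U'_x\otimes U_x}(Z_x\otimes A_x)\to A_{-x}\otimes_{U_x}A_x .
\]
The first arrow inserts units, and the second is induced by the action $Z\otimes A\to A$. Since the action is unital, the composite is induced by the identity maps of $A_{-x}$ and $U_x$ together with the $U_x$-linear map $Z_x\otimes A_x\to A_x$ of (F4).
\end{proof}

\begin{definition}
For a cotrace, respectively a trace, $\tau$ we define
\[
T(A,\tau)=\Big(Z(A),\ \Hom\big(L,{\textstyle\int_S}A\big),\ \tau\Big),\quad\text{resp.}\quad
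\Big(Z(A)^{\mathrm{rev}},\ \Hom\big({\textstyle\int_S}A,L\big),\ \tau\Big).
\]
Here $\mathrm{rev}$ denotes the opposite associative algebra in $\Alg_S$. It appears because $\Hom(\int_SA,L)$ is a right module over $\int_SZ(A)$.
\end{definition}

Centers and morphism objects are defined by universal properties. Hence $T$ is a natural functor on the groupoid of all $(A,L,\tau)$.

\begin{proposition}\label{nondeg}
If $\tau$ is nondegenerate, then so is $T(A,\tau)$.
\end{proposition}

\begin{proof}
For a cotrace, Lemma \ref{local} identifies $\epsilon_x$ with the map of Definition \ref{cycdef} for $Q=A_x$. For a trace, we have
\[
\Hom(A_{-x}\otimes_{U_x}A_x,L)\simeq\Hom_{U_x}(A_x,\Hom(A_{-x},L)),
\]
and Lemma \ref{local} identifies $\epsilon_x$ with $f\mapsto\tau^\flat f$. In both cases $\epsilon_x$ is an equivalence.
\end{proof}

\section{Configuration Spaces and the Right Adjoint}\label{s:top}

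The goal of this section is Theorem B. We first give a presentation of a free $E_{n+1}$ algebra as a module over its factorization homology on $W\setminus0$. This presentation is an unstable form, for free algebras, of the cofiber sequence which Francis \cite{Fr} and Lurie \cite[\S7.3.5]{HA} use to compute the cotangent complex.

\subsection{A Decomposition of Configuration Spaces}

Let $Q_j\subset\Conf_j(W)$ consist of the configurations which have exactly one point of norm $<1$ and all other points of norm $>1$. In particular $Q_0=\emptyset$.

\begin{lemma}\label{conf}
The following square of $\Sigma_j$-spaces is a homotopy pushout.
\[
\xymatrix{Q_j\cap\Conf_j(W\setminus0)\ar[r]\ar[d]&Q_j\ar[d]\\ \Conf_j(W\setminus0)\ar[r]&\Conf_j(W)}
\]
\end{lemma}

\begin{proof}
The case $j=0$ is clear. For $j\geq1$, let $O$ be the open set of configurations having a unique point of least norm. It contains every configuration which meets the origin. So $O$ and $\Conf_j(W\setminus0)$ form an open cover of $\Conf_j(W)$, and the square with $O$ in place of $Q_j$ is a homotopy pushout.

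Let $\widetilde O$ be the space of pairs $(w,t)$ with $t>0$ and $w/t\in Q_j$. The projection $\widetilde O\to O$ has open intervals as fibers. It has a section, given by the mean of the two smallest norms, or by $|w_1|+1$ if $j=1$. A linear homotopy along the fibers shows that it is a homotopy equivalence. On the other hand, $(w,t)\mapsto(w/t,t)$ identifies $\widetilde O$ with $Q_j\times(0,\infty)$, and the inclusion $Q_j\subset O$ is the restriction of the projection to $t=1$. So this inclusion is a homotopy equivalence.

Rescaling does not affect whether a configuration meets the origin. The same argument therefore applies after intersecting with $\Conf_j(W\setminus0)$.
\end{proof}

\subsection{Free Algebras}

Fix $K\in\V$ and put $U=\int_{W\setminus0}FK$. The summands $j=1$ in (F3), for the inclusion $S\simeq W\setminus0\subset W$, give the square on the left below. Its lower arrow is the $U$-linear map given by acting on the unit. It therefore induces the square of left $U$-modules on the right.
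\begin{equation}\label{squares}
\vcenter{\xymatrix{S\otimes K\ar[r]\ar[d]&K\ar[d]\\ U\ar[r]&FK}}
\qquad\qquad
\vcenter{\xymatrix{U\otimes(S\otimes K)\ar[r]\ar[d]&U\otimes K\ar[d]\\ U\ar[r]&FK}}
\end{equation}

\begin{lemma}\label{cell}
The square on the right is a pushout of $U$-modules.
\end{lemma}

\begin{proof}
It suffices to check this in $\V$. The actions of $U$ on $U$ and on $FK$ are induced by radial embeddings, which we may choose freely within a contractible space. Send the acting copy of $W\setminus0$ onto $\{|w|>1\}$. Send $W$ onto the open unit ball, and the other copy of $W\setminus0$ onto the punctured ball by restriction.

By (F3), the square is now obtained from the squares of Lemma \ref{conf} by applying $-\otimes_{\Sigma_j}K^{\otimes j}$ and taking the coproduct over $j$. These operations preserve pushouts.
\end{proof}

Let $\xi\colon K\to FK\simeq\Psi_0\Phi(FK)$ be the inclusion of the generators.

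\begin{proposition}\label{corep}
For every triple $T$, applying $\Psi_0$ and composing with $\xi$ gives an equivalence
\[
\Map_{\Trip}(\Phi(FK),T)\xrightarrow{\ \sim\ }\Map_\V(K,\Psi_0T).
\]
\end{proposition}

\begin{proof}
Write $T=(R,M,m)$. A map $K\to\Psi_0T$ consists of a family of maps $K\to R_x$ together with an extension of the resulting map $S\otimes K\to M$ along $S\otimes K\to K$.

We first describe $\xi$ in these terms. Apply the summand $j=1$ of (F3) to the family of embeddings $x^\perp\times\R\to W\setminus0\to W$. This gives maps $\xi_x\colon K\to R^{FK}_x$, and an extension recorded by the left square of \eqref{squares}. The resulting map $K\to\Psi_0\Phi(FK)$ projects to the inclusion $K\to FK$, so it is $\xi$.

The map in the statement lies over the map
\[
\Map_{\Alg(\Alg_S)}(R^{FK},R)\simeq\lim_{x\in S}\Map(R^{FK}_x,R_x)\longrightarrow\lim_{x\in S}\Map_\V(K,R_x)
\]
given by restriction along the $\xi_x$. By Lemma \ref{phi}, $\xi_x$ exhibits $R_x^{FK}$ as the free object on $K$ in $\Alg(\Alg_{x^\perp})$. So this map is an equivalence, and it remains to compare the fibers over a given $f\colon R^{FK}\to R$.

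Regard $M$ as a $U$-module through $f$. The fiber in the source is the space of $U$-linear extensions of $U\to M$, $u\mapsto um$, along $U\to FK$. The fiber in the target is the space of extensions of $S\otimes K\to U\to M$ along $S\otimes K\to K$. The map between them is restriction along \eqref{squares}. It is an equivalence by Lemma \ref{cell}.
\end{proof}

\subsection{The Adjunction}

\begin{theorem}\label{adj}
The functor $\Phi\colon\Alg_W\to\Trip$ has a natural right adjoint $\Psi$, and the underlying object of $\Psi(T)$ is naturally $\Psi_0(T)$. The functor $\Phi$ is fully faithful, and its image consists of the nondegenerate triples. For every structure group $G$, the same statements hold for $\Phi\colon\Alg_W^{hG}\to\Trip^{hG}$.
\end{theorem}

\begin{proof}
Fix $T$ and put $h(B)=\Map(\Phi B,T)$. By Lemma \ref{phi}, $h$ takes sifted colimits to limits. For a finite, possibly empty, family of algebras $B_i$, consider the map
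\[
h\big({\textstyle\coprod_i}B_i\big)\to{\textstyle\prod_i}\,h(B_i).
\]
If the $B_i$ are free, it is an equivalence by Proposition \ref{corep}, since $F$ preserves coproducts. In general each $B_i$ is the realization of a simplicial object consisting of free algebras. The map is then the totalization of the corresponding maps for free algebras, so it is again an equivalence.

Thus $h$ takes all colimits to limits. As $\Alg_W$ is presentable, $h$ is representable \cite[Proposition 5.5.2.2]{HTT}. This defines $\Psi$, which is natural because $\Phi$ is.

The counit gives a natural map in $\V$,
\begin{equation}\label{under}
\Psi T\simeq\Psi_0\Phi\Psi T\to\Psi_0T .
\end{equation}
After applying $\Map_\V(K,-)$, it becomes the map of Proposition \ref{corep}. So it is an equivalence. Take $T=\Phi B$. By a triangle identity, the composite of the unit $B\to\Psi\Phi B$ with \eqref{under} is the equivalence of Lemma \ref{phi}. Hence the unit is an equivalence and $\Phi$ is fully faithful.

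Under \eqref{under}, the components of the counit $\Phi\Psi T\to T$ are the projections from $\Psi_0T$ to $M$ and to the $R_x$. These are equivalences if $T$ is nondegenerate. Together with Lemma \ref{phi}, this determines the image of $\Phi$.

Finally, an equivariant adjunction induces an adjunction on homotopy fixed points. Its unit and counit lie over the original ones, and equivalences of fixed points are detected on underlying objects.
\end{proof}

\section{The Main Theorem}\label{s:main}

Combining Sections \ref{s:act} and \ref{s:top}, we obtain the result announced in the introduction. Given a trace or cotrace $\tau$, put $Z(A,\tau)=\Psi(T(A,\tau))$. Let $M$ denote $\Hom(\int_SA,L)$ for a trace and $\Hom(L,\int_SA)$ for a cotrace.

\begin{theorem}[Cyclic $E_n$ Deligne Conjecture]\label{main}
Let $G$ be a structure group, and let $(A,L,\tau)$ be a $G$-invariant trace or cotrace.
\begin{enumerate}
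\item $Z(A,\tau)$ is a $G$-framed $E_{n+1}$ algebra, with underlying $G$-object
\[
M\times_{M^S}\lim_{x\in S}Z(A_x).
\]
It is final among the $G$-framed algebras $B$ equipped with an equivariant map $\Phi(B)\to T(A,\tau)$.
\item Suppose that $\tau$ is nondegenerate. Then the underlying $G$-object of $Z(A,\tau)$ is $M$, and its unit is $\tau$. For each $x\in S$, its underlying $E_{n+1}$ algebra is the center $Z(A_x)$. Here $x^\perp\oplus\R$ is identified with $W$ by $(v,t)\mapsto v-tx$ for a cotrace, and by $(v,t)\mapsto v+tx$ for a trace.
\item In the situation of (2), the space of $G$-framed algebras $B$ equipped with an equivariant equivalence $\Phi(B)\simeq T(A,\tau)$ is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $T$ is natural, $T(A,\tau)$ is an object of $\Trip^{hG}$. So (1) follows from Theorem \ref{adj}.

Let $\tau$ be nondegenerate. By Proposition \ref{nondeg} and Theorem \ref{adj}, the counit $\Phi(Z(A,\tau))\to T(A,\tau)$ is an equivalence in $\Trip^{hG}$. Its component on pointed modules identifies the underlying $G$-object and the unit. By Lemma \ref{phi}, its component at $x$ identifies the restriction of $Z(A,\tau)$ along $\iota_x$ with $Z(A_x)$ for a cotrace, and with $Z(A_x)^{\mathrm{rev}}$ for a trace. Under (F2), passing to the opposite algebra corresponds to $t\mapsto-t$. This proves (2).

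Statement (3) holds because $\Phi$ is fully faithful on fixed points.
\end{proof}

Theorem A follows from part (2). Examples \ref{ainf} and \ref{comm} give two special cases.

\begin{corollary}
\begin{enumerate}
\item For a cyclic $A_\infty$ algebra over any field, the $E_2$ algebra $CH^*(A,A)$ is framed, with circle action dual to that on Hochschild chains (compare \cite{Wa}, \cite{BR}).
\item Let $A$ be an $E_\infty$ algebra in $\V$ with a map $t\colon A\to L$ such that $t(ab)$ induces $A\simeq\Hom(A,L)$. For every $n\geq1$, the center of $A$ as an $E_n$ algebra is an $O(n+1)$-framed $E_{n+1}$ algebra.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $n=1$ and $G=SO(2)$. An object of $\Trip^{hG}$ is then an $E_2$ algebra, a circle equivariant module over its Hochschild chains, and an invariant element of that module. The noncommutative calculus of \cite[\S2]{BR} provides such data for every dualizable category or functor with an invariant Hochschild class. Applying $\Psi$ gives a framed $E_2$ algebra for every such class. When the class is a Calabi--Yau structure, the triple is nondegenerate, and the result is a framed structure on the Hochschild cochains themselves, as in \cite{BR}.
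\end{remark}

\section{Extension to Twisted Inner Products}\label{s:tw}

This section proves Theorem C. Let $k$ be a field and let $A$ be an ordinary $k$-algebra. We consider two cases.
\begin{enumerate}
\item[(a)] $A$ is finite dimensional. Put $\omega=\Hom_k(A,k)$.
\item[(b)] $A$ is perfect over $A^e=A\otimes A^{op}$, and $\Hom_{A^e}(A,A^e)\simeq\omega[-d]$ for an ordinary bimodule $\omega$.
\end{enumerate}
Suppose that $\omega$ is the bimodule $A$ with one of its actions twisted by an automorphism $\nu$. Then $A$ is called \emph{Frobenius} in case (a) and \emph{twisted Calabi--Yau} in case (b), and $\nu$ is a \emph{Nakayama automorphism}.

\begin{theorem}\label{twisted}
Suppose that $\nu^r$ is diagonalizable, where $r\geq1$, and let $G$ be the connected $r$-fold cover of $SO(2)$. Then the $E_2$ algebra $CH^*(A,A)$ underlies a $G$-framed $E_2$ algebra in the derived category $D(k)$.
\end{theorem}

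The idea of decomposing into eigenspaces and retaining the eigenvalue $1$ comes from \cite{KK}, \cite{LZZ}. We implement it through an action of $G$ on the coefficient category.

\begin{proof}
\textbf{Step 1: the coefficients.} Let $\V$ be the derived category of vector spaces graded by the group $k^\times$. Let $w$ act by $\lambda$ in weight $\lambda$. This is a monoidal automorphism of the identity functor of the ordinary category of graded complexes. It defines an action of $G\simeq B\Z$ on that category, and hence on its localization $\V$. The action is trivial on the full monoidal subcategory $D(k)\subset\V$ of objects of weight $1$.

On the homology of a homotopy fixed object, $w$ acts as the identity. Therefore
\begin{equation}\label{weight}
\text{every homotopy fixed object of $\V$ lies in $D(k)$.}
\end{equation}

\textbf{Step 2: the algebra.} Since $G$ preserves the orientation of the circle $S$, we have $\Alg_S\simeq\mathrm{Fun}(S,\Alg(\V))$ equivariantly. An object is an algebra $A$ with a monodromy automorphism $\sigma$. In \eqref{hemi} we then have $U_x=A^e$ and $A_x=A$, while $A_{-x}$ is the bimodule $A$ twisted on one side by $\sigma$. Choose $\sigma\in\{\nu,\nu^{-1}\}$ so that $A_{-x}\cong\omega$ as ungraded bimodules.

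A generator of $\pi_1G$ turns the circle $r$ times and acts on $\V$ by $w$. So it acts on $(A,\sigma)$ by the automorphism $w\sigma^{\pm r}$, where the sign depends only on conventions. Grade $A$ by the eigenspaces of $\sigma^{\mp r}$. This is an algebra grading preserved by $\sigma$, and for it $w\sigma^{\pm r}$ is the identity.

Let $Y$ be the component of $(A,\sigma)$ in the groupoid $\Alg_S^\simeq$. As $A$ is an ordinary algebra, $Y$ is a $1$-type with $\pi_1Y\subset\mathrm{Aut}(A)$. In the fibration $Y\to Y_{hG}\to BG$, the boundary map $\pi_2BG\to\pi_1Y$ is trivial by our choice of grading. Hence the universal cover of $Y_{hG}$ maps by an equivalence to $BG=K(\Z,2)$. The resulting section makes $(A,\sigma)$ a homotopy fixed point.

\textbf{Step 3: the trace.} By \eqref{weight}, the $G$-object $\int_SA\simeq\omega\otimes_{A^e}A$ has weight $1$. In case (a), let $\tau\colon\int_SA\to k$ be evaluation. The space $\Map(\int_SA,k)$ is discrete, since $\int_SA$ is connective. In case (b) we have $\int_SA\simeq\Hom_{A^e}(A,A)[d]$, and we let $\tau\colon k[d]\to\int_SA$ correspond to the identity. The space $\Map(k[d],\int_SA)$ is discrete, since negative Ext groups vanish.

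As $G$ is connected, $\tau$ is invariant in both cases. After forgetting the grading it is nondegenerate, by double duality in case (a) and by perfectness in case (b).

\textbf{Step 4: forgetting the grading.} The forgetful functor $u\colon\V\to D(k)$ is symmetric monoidal, conservative and preserves colimits. We claim that it also preserves the morphism objects in Definition \ref{cycdef} and in (F4).

In case (a) this holds because $A$ is finite dimensional, as one sees from the bar resolution. In case (b), let $Q$ be a graded $A^e$-module and let $Q(\lambda)$ denote its shifts in weight. Write $\Hom^1$ for the weight $1$ part of the graded morphism object. By adjunction,
\[
\Hom^1_{A^e}\big(A,{\textstyle\bigoplus_\lambda}Q(\lambda)\big)\simeq\Hom_{A^e}(uA,uQ).
\]
So $\Hom^1_{A^e}(A,-)$ is a retract of a functor which preserves direct sums, and it preserves them too. The left side is therefore $u\Hom_{A^e}(A,Q)$, which proves the claim.

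It follows that $\tau$ is nondegenerate in $\V$. By Theorem \ref{main}, the center of $A$ in $\V$ is $G$-framed. By \eqref{weight} it lies in $D(k)$, on which $G$ acts trivially. It acts on $uA$, so it maps to the ungraded center $CH^*(A,A)$ as an $E_2$ algebra. This map is an equivalence by the claim.
\end{proof}

\begin{remark}
Over an algebraically closed field of characteristic $p$, the Jordan decomposition shows that every Frobenius algebra satisfies the hypothesis with $r$ a power of $p$.
\end{remark}

\section{Extension to Brane Topology}\label{s:br}

We conclude with Theorem D. Let $k$ be a commutative ring, or more generally an $E_\infty$ ring spectrum, and let $\V$ be the category of $k$-modules. For a space $Y$, put $\Loc(Y)=\mathrm{Fun}(Y,\V)$. Write $C_*(Y;\mathcal F)$ and $C^*(Y;\mathcal F)$ for the colimit and the limit of $\mathcal F\in\Loc(Y)$, and $b_!$ for the left adjoint of a pullback functor $b^*$.

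Let $X$ be a space with a class $[X]\in H_d(X;k)$ such that
\begin{equation}\label{PD}
-\cap[X]\colon C^*(X;\mathcal F)\to C_*(X;\mathcal F)[-d]
\end{equation}
is an equivalence for every $\mathcal F\in\Loc(X)$. By Poincar\'e duality, every closed $k$-oriented $d$-manifold is such a space.

\begin{theorem}\label{brane}
The complex $C_*(\Map(S^n,X);k)[-d]$, with $O(n+1)$ acting by reparameterization, underlies an $O(n+1)$-framed $E_{n+1}$ algebra. Its unit is the image of $[X]$ under the inclusion of the constant maps. Its product on homology is the sphere product. That is, under Poincar\'e duality for the evaluation fibration $\Map(S^n,X)\to X$, it is induced by the Pontryagin products of the fibers $\Omega^n_pX$.
\end{theorem}

We will construct a nondegenerate triple from the cospans given by complements of embeddings. Such cospans underlie the brane action of To\"en \cite{To}, which Pourcelot \cite{Po} extended to framed disks. We also need embeddings into the closed sphere, so we give the construction.

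\subsection{Complements}

Let $\Tw$ be the twisted arrow category of $\Mfld_n$. Its objects are embeddings, and a morphism from $N_1\to N_2$ to $N_0\to N_3$ is a factorization $N_0\to N_1\to N_2\to N_3$. It is the category of elements of the functor $\Emb$ on $\Mfld_n^{op}\times\Mfld_n$. Each such factorization gives a square in $\Tw$:
\begin{equation}\label{twsq}
\vcenter{\xymatrix{(N_1\to N_2)\ar[r]\ar[d]&(N_1\to N_3)\ar[d]\\ (N_0\to N_2)\ar[r]&(N_0\to N_3).}}
\end{equation}
Write $\overline N$ for a compact manifold with interior $N$. By shrinking along collars, any chain of embeddings is equivalent to a chain of inclusions with $\overline N_i\subset N_{i+1}$.

\begin{lemma}\label{compl}
There is a symmetric monoidal functor $c\colon\Tw\to(\Spc,\sqcup)$ which takes an inclusion $\overline N\subset N'$ to $N'\setminus\overline N$. It takes the squares \eqref{twsq} to pushouts.
\end{lemma}

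\begin{proof}
Consider the map
\[
\operatorname*{colim}_{E\in\Disk_n^\simeq}\Emb(N\sqcup E,N')\longrightarrow\Emb(N,N')\times\mathbb N
\]
which restricts an embedding to $N$ and counts the disks in $E$. It is a transformation of lax symmetric monoidal functors on $\Mfld_n^{op}\times\Mfld_n$. Its fibers therefore define a lax symmetric monoidal functor $(c_j)_{j\geq0}$ from $\Tw$ to $\mathbb N$-graded spaces with the Day product. Note that $c_0$ is contractible.

Among graded spaces which are contractible in degree $0$, the monoidal unit is initial. So by \cite[Proposition 2.4.3.9]{HA}, taking the part of degree $1$ is a lax symmetric monoidal functor from these to $(\Spc,\sqcup)$. Thus $c=c_1$ is lax symmetric monoidal.

For an inclusion $\overline N\subset N'$, the isotopy extension theorem gives
\[
c(N\to N')\simeq\Emb(\R^n,N'\setminus\overline N)_{hO(n)}\simeq N'\setminus\overline N,
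\]
compatibly with inclusions and disjoint unions. In particular, the lax structure maps are equivalences. Finally, $c$ takes \eqref{twsq} to the square associated with the open cover of $N_3\setminus\overline N_0$ by $N_2\setminus\overline N_0$ and $N_3\setminus\overline N_1$. This square is a homotopy pushout.
\end{proof}

Put $\partial N=c(\mathrm{id}_N)$, which has the homotopy type of $\partial\overline N$. By the universal property of span categories \cite{HHLN}, a functor $\Tw^{op}\to\Spc$ taking the squares \eqref{twsq} to pullbacks is the same as a functor $\Mfld_n\to\mathrm{Span}(\Spc)$. Twisted arrow categories and span categories both commute with finite products, so this correspondence respects symmetric monoidal structures. We apply it to $\Map(c(-),X)$.

We then compose with the standard symmetric monoidal functor from $\mathrm{Span}(\Spc)$ to presentable $k$-linear categories. This functor takes $Y$ to $\Loc(Y)$, and a span with legs $a,b$ to $b_!a^*$; see e.g.\ \cite[\S3]{HM}. The result is a symmetric monoidal functor $\mathcal L$ on $\Mfld_n$ with
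\[
\mathcal L(N)=\Loc(\Map(\partial N,X)).
\]
It takes an embedding $f\colon N\to N'$ to pullback and pushforward along
\[
\Map(\partial N,X)\leftarrow\Map(c(f),X)\to\Map(\partial N',X).
\]

The unit $\emptyset$ is initial in $\Mfld_n$, so $\mathcal L$ lifts to categories with a distinguished object. The distinguished object $e_N$ is the pushforward of $k$ along $\Map(N,X)\to\Map(\partial N,X)$. Put $Y=\Map(S^{n-1},X)$, and let $\Delta\colon X\to Y$ be the inclusion of the constant maps. Then
\[
(\mathcal L(\R^n),e_{\R^n})=(\Loc(Y),\Delta_!k),\qquad(\mathcal L(S),e_S)=(\V,C_*(\Map(S,X);k)).
\]

\subsection{Proof of Theorem \ref{brane}}

Consider the functor which takes an associative algebra to its category of right modules, pointed by the free module of rank one. It is symmetric monoidal and has the right adjoint $(\mathcal C,e)\mapsto\End(e)$ \cite[\S4.8.5]{HA}. The induced right adjoint on disk algebras takes the restriction of $\mathcal L$ to a $\Disk_n$ algebra $R$ in $\Alg(\V)$.

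The counit gives maps $R(N)\to\End(e_N)$, functorial in $N\in\Disk_n$, which are equivalences for $N=\R^n$. By left Kan extension we get a map of algebras
\[
\int_SR\to\End(e_S),
\]
functorial in $W$. Thus $M=e_S[-d]$ is an equivariant left $\int_SR$-module. The inclusion $X\to\Map(S,X)$ of the constant maps is invariant, so $[X]$ defines an invariant element $m$ of $M$. Restricting $R$ along $\N\to\Mfld_n$, we obtain an object
\[
(R,M,m)\in\Trip^{hO(n+1)}.
\]

We show that this triple is nondegenerate. The complement of a closed disk about $x\in S$ is again a disk. So $\mathcal L$ takes the embedding $\R^n\to S$ at $x$ to the functor
\[
\Loc(Y)\to\V,\qquad\mathcal F\mapsto C_*(X;\Delta^*\mathcal F).
\]
Its value on $\Delta_!k$ is identified with $e_S$ by base change, using $\Map(S,X)\simeq X\times_YX$. The constant maps correspond to the diagonal $X\to X\times_YX$. Hence $m$ is the image of $[X]$ under the map induced by the unit $\eta\colon k\to\Delta^*\Delta_!k$.

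Consequently $\epsilon_x$ sends $f\in\End(\Delta_!k)$ to the image of $[X]$ under $\Delta^*(f)\eta$. In other words, $\epsilon_x$ is the composite
\[
\End(\Delta_!k)\simeq C^*(X;\Delta^*\Delta_!k)\xrightarrow{\ \cap[X]\ }C_*(X;\Delta^*\Delta_!k)[-d]\simeq M .
\]
This is an equivalence by \eqref{PD}. Theorem \ref{adj} now makes $M$ an $O(n+1)$-framed $E_{n+1}$ algebra with unit $m$.

By Lemma \ref{phi}, $\epsilon_x$ takes composition in $\End(\Delta_!k)$ to the product of $M$. Evaluation at a point of $S^{n-1}$ gives a fibration $Y\to X$, with section $\Delta$ and fibers $Y_p=\Omega_p^{n-1}X$. By base change, the restriction of $\Delta_!k$ to $Y_p$ is the pushforward of $k$ from the base point. Its endomorphism algebra is the Pontryagin algebra $C_*(\Omega Y_p;k)$. Since $\Loc(Y)\simeq\lim_{p\in X}\Loc(Y_p)$, we get an equivalence of algebras
\[
\End(\Delta_!k)\simeq\lim_{p\in X}C_*(\Omega^n_pX;k).
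\]
Under this equivalence, $\epsilon_x$ is Poincar\'e duality for the evaluation fibration. This identifies the product and completes the proof. \qed

\end{document}
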